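\documentclass[11pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The inverse Guan/Li flow in the hemisphere without horo-convexity}
\author{Claude}
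\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan and Scheuer proved that the inverse-type Guan/Li flow in the hemisphere converges to a centred sphere if the initial hypersurface is horo-convex and the curvature function is concave and inverse concave. We show that convergence requires none of these hypotheses, provided the flow is understood in the viscosity sense on a bounded initial time interval. For every monotone homogeneous curvature function and every nonempty open set compactly contained in the hemisphere, the flow becomes smooth and horo-convex after a waiting time of optimal size, and converges at the optimal exponential rate. We also enlarge the class of speeds and data for which no singularity occurs at all, replacing horo-convexity by a weaker condition with a sharp constant.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Results}
Let $n\geq 2$ and let $\bbS^{n+1}_+$ be the open hemisphere around the north pole $e$ of the unit sphere. We write $r$ for the distance to $e$, $B_\rho=\{r<\rho\}$ and $\phi=\sin$. We study the flow
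\begin{equation}\label{flow}
\del_t x=\Big(\frac{\phi'(r)}{F}-u\Big)\nu,\qquad u=\ip{\phi\del_r}{\nu},
\end{equation}
where $\nu$ is the outer normal and $F$ is a function of the principal curvatures $\ka_1\leq\dots\leq\ka_n$. Let $g$ be the induced metric and $h$ the second fundamental form. Pan and Scheuer call a hypersurface \emph{horo-convex} if $\phi'h\geq(1-u)g$. They prove in \cite[Theorem~1.3]{PS} that \eqref{flow} takes such a hypersurface smoothly to a sphere centred at $e$, if $F$ is concave and inverse concave on the positive cone $\Gamma_+$. Inverse concavity means that $F_*(\ka)=1/F(\ka_i^{-1})$ is concave.

We show that these three hypotheses only serve to exclude singularities during a bounded time interval. For convergence, the following is enough.

\begin{assum}\label{assum}
The set $\Gamma\subset\bbR^n$ is an open convex symmetric cone containing $\Gamma_+$. The function $F\in C^\infty(\Gamma)$ is positive and symmetric, and
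\begin{enumerate}[(i)]
\item $\del F/\del\ka_i>0$ for all $i$;
\item $F$ is homogeneous of degree one and $F(1,\dots,1)=1$.
\end{enumerate}
\end{assum}

A \emph{classical solution} is a smooth family of closed embedded hypersurfaces of $\bbS^{n+1}_+$ with $\ka\in\Gamma$ which satisfies \eqref{flow}. The \emph{weak solution} $(\Omega_t)_{t\geq0}$ starting from an open set $\Omega_0$ is the smallest open viscosity supersolution containing $\Omega_0$, where $1/F$ is read as $+\infty$ outside $\bar\Gamma$; see Definition~\ref{def:weak}. In our main theorem the initial set need not be smooth, connected or starshaped, and it satisfies no curvature condition.

\begin{thm}\label{thm:main}
Let $F$ satisfy Assumption~\ref{assum} and let $0<R<\pi/2$. Let $\Omega_0\subset B_R$ be an open set which contains some geodesic ball of radius $\rho_0>0$. Then the weak solution exists for all times, stays in $B_R$, and has the following properties.
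\begin{enumerate}[(i)]
\item If a classical solution starts from $\del\Omega_0$, with $\nu$ pointing out of $\Omega_0$, then it equals $\del\Omega_t$ as long as it exists.
\item For all $t\geq 0$ and $x,y\in\del\Omega_t$, with $|x-y|$ the distance in $\bbR^{n+2}$,
\[|\cos r(x)-\cos r(y)|\leq \sin R\;e^{-t\cos R}\,|x-y|.\]
\item There is a constant $C=C(n,F,R)$ such that for
\begin{equation}\label{T}
t\geq T:=\log(1/\rho_0)+C
\end{equation}
the boundary $\del\Omega_t$ is the radial graph of a smooth function $\rho(\cdot,t)$ on $\bbS^n$, is horo-convex, and solves \eqref{flow} classically.
\item There is $r_\infty\in[\rho_0,R]$ such that for every $l$, as $t\to\infty$,
\[\|\rho(\cdot,t)-r_\infty\|_{C^l(\bbS^n)}=O\big(e^{-t/\cos r_\infty}\big).\]
\end{enumerate}
For every $F$, the coefficient $1$ of the logarithm in \eqref{T} and the rate in (iv) are optimal.
\end{thm}

Parts (i), (iii) and (iv) have the following consequence.

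\begin{cor}\label{cor:main}
Under Assumption~\ref{assum}, every classical solution which exists beyond the time $T$ in \eqref{T} exists for all times and converges smoothly to a sphere centred at the north pole.
\end{cor}

Some weak notion is unavoidable in Theorem~\ref{thm:main}, since the topology may have to change. Our second result weakens the hypotheses under which the solution is classical throughout.

\begin{thm}\label{thm:classical}
Let $F$ satisfy Assumption~\ref{assum} with $\Gamma=\Gamma_+$, and let $M_0\subset\bar B_R$, $R<\pi/2$, be a smooth closed strictly convex hypersurface. Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item $F$ is inverse concave; $F$ is concave or $F(1,\dots,1,s)\to\infty$ as $s\to\infty$; and
\begin{equation}\label{cond}
\phi'h\geq(\sin R-u)g\quad\text{on }M_0.
\end{equation}
\item $F$ is concave and extends continuously by zero to $\del\Gamma_+$.
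\end{enumerate}
Then the flow from $M_0$ is classical and strictly convex for all times, and it converges as in Theorem~\ref{thm:main}(iv).
\end{thm}

Case (a) contains \cite[Theorem~1.3]{PS}, because $\sin R<1$. It also covers every convex $F$, for instance $|h|/\sqrt n$. The constant in \eqref{cond} cannot be lowered.

\begin{thm}\label{thm:sharp}
Let $F$ satisfy Assumption~\ref{assum} with $\Gamma\neq\Gamma_+$. Let $0<R<\pi/2$ and $c<\sin R$. Then there is a smooth closed strictly convex $M_0\subset B_R$ with $\phi'h\geq(c-u)g$ whose classical flow loses convexity.
\end{thm}

This applies to the quotients $H_k/H_{k-1}$, $k<n$, of the normalised elementary symmetric polynomials on their G\aa rding cones. In particular, $c=1$ is the smallest constant that works for all $R$ simultaneously.

Two questions remain open here. We do not know whether, for these quotients, the flow from every strictly convex hypersurface stays classical in the G\aa rding cone. Nor do we know whether the quermassintegrals are monotone across singular times. Accordingly, we claim no new quermassintegral inequality.

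\subsection*{Some history}
The flow \eqref{flow} is due to Brendle, Guan and Li \cite{BGL}; see also \cite{GL}. For $F=H_k/H_{k-1}$ it fixes one quermassintegral and moves its neighbours monotonically. Guan and Li conjectured that it converges for starshaped $k$-convex data, and Theorem~\ref{thm:main} confirms this in the weak sense. Smooth convergence was proved in \cite{BGL} for strictly convex data and $F=H_n/H_{n-1}$, which is an instance of Theorem~\ref{thm:classical}(b). It was then proved in \cite{PS} for horo-convex data. A further convergence theorem, for curvature quotients and starshaped admissible data with $u+\phi'\geq1$, is quoted by Li in \cite[Section~7]{Li}.

The quermassintegral inequalities of \cite{PS} have been extended to all smooth convex domains by Luo, Wei and Zhou \cite{LWZ}, who use a nonlocal flow. They also show, in \cite[Appendix~A]{LWZ}, that \eqref{flow} can lose strict convexity for curvature quotients. Theorem~\ref{thm:sharp} is a quantitative form of their observation.

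Our weak solutions combine the level set method \cite{CGG,ES,Giga} with De Giorgi's idea of a minimal barrier \cite{BN}. For the weak inverse mean curvature flow, eventual smoothness is due to Huisken and Ilmanen \cite{HI} in Euclidean space; see \cite{Hyp} for hyperbolic space. Chow and Gulliver \cite{CG} used Aleksandrov reflection to show that expanding flows become starshaped, and Bourni, Espinar and Mishra \cite{BEM} treat level set flows in hyperbolic space in this way.

For \eqref{flow}, only the reflections fixing the pole are symmetries, and they give no such information. Our main step, Proposition~\ref{prop:mono}, shows that the other reflections can still be used, and that the admissible mirrors move towards the pole at a rate independent of $F$. We prove it by a two-point maximum principle, a technique surveyed in \cite{Andrews}. Smoothness then follows from Wang's parabolic version \cite{Wang} of Savin's small perturbation theorem \cite{Savin}, which needs no concavity. The tensor argument for Theorem~\ref{thm:classical}(a) follows \cite[Theorem~3.3]{PS}, and the speed bound for (b) uses a device of Tso \cite{Tso}.

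\section{Weak solutions}

\subsection*{The level set equation}
We regard $\bbS^{n+1}$ as a subset of $\bbR^{n+2}$ and abbreviate
\[a=\phi'(r)=\ip{x}{e},\qquad a_+=\max(a,0),\qquad \one=(1,\dots,1).\]
Then $u=-\ip{e}{\nu}$. Put $G(\ka)=\lim_{s\downarrow0}1/F(\ka+s\one)$ on $\bar\Gamma$ and $G=+\infty$ elsewhere. Since $\Gamma+\bar\Gamma_+\subset\Gamma$, the function $G$ is nonincreasing in each variable. For integers $m\geq1$ let
\[G_m(\ka)=\min\Big\{m,\ \inf_{s\geq0}\big(G(\ka+s\one)+ms\big)\Big\}.\]

\begin{lemma}\label{lem:G}
The functions $G_m$ are symmetric, take values in $[0,m]$ and increase to $G$. If $\tau\geq0$ and $\ka_i'\geq\ka_i-\tau$ for all $i$, then
\begin{equation}\label{Lip}
G_m(\ka')\leq G_m(\ka)+m\tau.
\end{equation}
Moreover, $G_m=1/F$ on $\{\min_i\ka_i\geq m^{-1/2}\}$, and on any given compact subset of $\Gamma$ if $m$ is large.
\end{lemma}

\begin{proof}
Replacing $s$ by $s+\tau$ gives \eqref{Lip}. For $s_0>0$ we have
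\[\min\{m,ms_0,G(\ka+s_0\one)\}\leq G_m(\ka)\leq G(\ka),\]
which gives the convergence. If $\min\ka_i\geq m^{-1/2}$, then $F\geq m^{-1/2}$ and $\sum_i\del_iF\leq m^{1/2}F$, at $\ka$ and at all $\ka+s\one$. So $s\mapsto1/F(\ka+s\one)$ is bounded by $m$ and has slope at least $-m$, whence $G_m=1/F$. On a compact subset of $\Gamma$ and for large $m$, the same bounds hold for $s\leq1$, while $ms\geq 1/F(\ka)$ for $s\geq1$.
\end{proof}

If the set $\{v>0\}$ has regular boundary, then $\nu=-\bar\nabla v/|\bar\nabla v|$, $h=-\bar\nabla^2v/|\bar\nabla v|$, and the normal velocity is $\del_tv/|\bar\nabla v|$. Motion with velocity $aG_m-u$ is therefore described by the equation
\begin{equation}\label{LS}
\del_tv=\cH_m(x,\bar\nabla v,\bar\nabla^2v),\qquad \cH_m(x,p,P)=a_+(x)|p|\,G_m\Big(-\frac{P|_{p^\perp}}{|p|}\Big)-\ip{e}{p},
\end{equation}
on $\bbS^{n+1}$. Here $G_m$ is evaluated at the eigenvalues, and $\cH_m=0$ for $p=0$. The function $\cH_m$ is continuous and nondecreasing in $P$, and $|\cH_m|\leq(m+1)|p|$. Let $\cH=\sup_m\cH_m$; this is the same expression with $G$ in place of $G_m$. Sub- and supersolutions are understood in the viscosity sense \cite{CIL}.

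\begin{defn}\label{def:weak}
Consider the relatively open sets $\cU\subset\bbS^{n+1}\times[0,\infty)$ which contain $\Omega_0\times\{0\}$ and whose indicator function is a supersolution of $\del_tv=\cH(x,\bar\nabla v,\bar\nabla^2v)$ for $t>0$. The \emph{weak solution} is the smallest of these sets, and $\Omega_t$ denotes its slice at time $t$.
\end{defn}

\subsection*{Comparison}
The next lemma is used both here and in Section~\ref{sec:mono}.

\begin{lemma}\label{lem:two}
Let $v$ be an upper semicontinuous subsolution and $\tilde v$ a lower semicontinuous supersolution of \eqref{LS}, both bounded. Suppose that $v(y,t)-\tilde v(x,t)-\Psi(x,y,t)$ has a local maximum at an interior point near which $\Psi$ is $C^2$. At this point put $p=\bar\nabla_y\Psi$ and $\tilde p=-\bar\nabla_x\Psi$.

If $p=\tilde p=0$, then $\del_t\Psi\leq0$. If $p,\tilde p\neq0$, let $I\colon p^\perp\to\tilde p^\perp$ be a linear isometry and $\vartheta=(|p|/|\tilde p|)^{1/2}$. Let $\Lambda\geq0$ be such that the spatial Hessian of $\Psi$ in the direction $(\vartheta I\eta,\eta)$ is at most $\Lambda|\eta|^2$ for all $\eta\in p^\perp$. Then
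\begin{equation}\label{two}
\del_t\Psi\leq m\Lambda+m\big(a_+(y)|p|-a_+(x)|\tilde p|\big)_++\ip{e}{\tilde p-p}.
\end{equation}
\end{lemma}

\begin{proof}
Apply the parabolic theorem of sums \cite[Theorem~8.3]{CIL} in normal coordinates at $x$ and $y$. For every $\tau>0$ it gives symmetric forms $P,\tilde P$ with
\[\del_t\Psi\leq\cH_m(y,p,P)-\cH_m(x,\tilde p,\tilde P),\qquad P(\eta,\eta)-\tilde P(\xi,\xi)\leq\bar\nabla^2\Psi\big((\xi,\eta),(\xi,\eta)\big)+\tau(|\xi|^2+|\eta|^2).\]
This proves the first claim. For the second, the choice $\xi=\vartheta I\eta$ yields
\[\frac{P}{|p|}\leq\frac{I^*\tilde P}{|\tilde p|}+\frac{\Lambda+(1+\vartheta^2)\tau}{|p|}\quad\text{on }p^\perp.\]
Now use \eqref{Lip} and $0\leq G_m\leq m$, and let $\tau\to0$.
\end{proof}

\begin{lemma}\label{lem:comp}
If $v,\tilde v$ are as in Lemma~\ref{lem:two} and $v\leq\tilde v$ at time $t_0$, then $v\leq \tilde v$ at all later times. For Lipschitz initial data, \eqref{LS} has a unique continuous solution for all times.
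\end{lemma}

\begin{proof}
Suppose that $v>\tilde v$ somewhere before a time $t_1$. Maximise $v(y,t)-\tilde v(x,t)-\Psi$ with
\[\Psi=\frac{1-\ip{x}{y}}{\eps}+\frac{\delta}{t_1-t}\]
and $\delta>0$ small. By \cite[Proposition~3.7]{CIL}, the maximum points satisfy $|x-y|^2/\eps\to0$ as $\eps\to0$, and hence $t>t_0$ for small $\eps$. We have $|p|=|\tilde p|\leq|x-y|/\eps$ and $|p-\tilde p|\leq|x-y|^2/\eps$. If $x\neq y$, then $p^\perp=\tilde p^\perp=\{x,y\}^\perp$, and we may take $I=\mathrm{id}$ and $\Lambda=0$. In either case Lemma~\ref{lem:two} gives
\[\frac{\delta}{(t_1-t_0)^2}\leq(m+1)\frac{|x-y|^2}{\eps},\]
a contradiction. Existence follows from Perron's method with the barriers $v_0\pm(m+1)\operatorname{Lip}(v_0)\,t$.
\end{proof}

Equation \eqref{LS} is geometric, that is, $\cH_m(x,\lambda p,\lambda P+\mu\,p\otimes p)=\lambda\cH_m(x,p,P)$ for $\lambda>0$. Hence composition with a continuous nondecreasing function preserves sub- and supersolutions \cite[Section~4.2]{Giga}. Passing to monotone limits, for a solution $v$ the indicator function of $\{v\geq s\}$ is a subsolution and that of $\{v>s\}$ is a supersolution.

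\begin{lemma}\label{lem:avoid}
Let $\del D_t\subset\bbS^{n+1}_+$, $t_0\leq t\leq t_1$, be a smooth family of boundaries of open sets, moving with outer normal velocity $aG_m-u$. Let $v$ be a continuous solution of \eqref{LS} and $s\in\bbR$. Each of the inclusions $D_t\subset\{v(\cdot,t)>s\}$ and $D_t\supset\{v(\cdot,t)>s\}$ holds on $[t_0,t_1]$ if it holds at $t_0$.
\end{lemma}

\begin{proof}
Let $d$ be the signed distance to $\del D_t$, positive in $D_t$. It is smooth on some strip $\{|d|<\delta\}$, where by \eqref{Lip} we have $|\del_td-\cH_m(x,\bar\nabla d,\bar\nabla^2d)|\leq C|d|$. Let $\chi$ be continuous and nondecreasing, zero on $(-\infty,0]$, positive on $(0,\infty)$ and constant beyond $\frac12\delta e^{-C(t_1-t_0)}$. Then $\chi(e^{-C(t-t_0)}d)$ is a subsolution and $\chi(e^{C(t-t_0)}d)$ is a supersolution. For the first inclusion choose $\chi$ with $\chi(d)\leq(v-s)_+$ at $t_0$, and for the second choose it with $\chi(d)\geq(v-s)_+$. Then apply Lemma~\ref{lem:comp}.
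\end{proof}

Our barriers are spheres. On the sphere of radius $\rho$ with centre $z(t)$ we have $u=(a(z)-a\cos\rho)/\sin\rho$, and the normal velocity is $\ip{x}{\dot z}/\sin\rho$. Hence it solves \eqref{flow} if $\dot z=(e-a(z)z)/\cos\rho$, that is, if $z$ moves radially with
\begin{equation}\label{sphere}
\tan\frac{r(z(t))}{2}=e^{-t/\cos\rho}\tan\frac{r(z(0))}{2}.
\end{equation}
In particular, centred spheres are stationary. From now on we assume $m\geq4/\cos^2R$. By Lemma~\ref{lem:G}, Lemma~\ref{lem:avoid} then applies to these spheres whenever they start in $\bar B_R$.

Let $v_m\geq0$ be the solution of \eqref{LS} with initial value $v_0=\operatorname{dist}(\cdot,\bbS^{n+1}\setminus\Omega_0)$. The set $\{v_m(\cdot,t)>0\}$ always lies in $B_R$ and contains a ball of radius $\rho_0$. By Lemma~\ref{lem:comp}, $v_m$ is nondecreasing in $m$.

\begin{prop}\label{prop:weak}
The weak solution exists and is given by $\cU=\bigcup_m\{v_m>0\}$. It stays in $B_R$, and Theorem~\ref{thm:main}(i) holds.
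\end{prop}

\begin{proof}
The indicator function of this union is the increasing limit of $\min(mv_m,1)$, which is a supersolution for $\cH_l$ whenever $l\leq m$. So the limit is a supersolution for every $\cH_l$, and hence for $\cH$. If $\cU'$ is any set as in Definition~\ref{def:weak}, then Lemma~\ref{lem:comp} bounds $v_m$ by $\max v_0$ times the indicator function of $\cU'$. Thus $\cU\subset\cU'$.

On a compact time interval, a classical solution has velocity $aG_m-u$ for all large $m$. By Lemma~\ref{lem:avoid} it bounds $\{v_m>0\}$ for all these $m$.
\end{proof}

\section{Preservation and improvement of monotonicity}\label{sec:mono}

\begin{defn}
Let $0<L<1$. A function $v$ on $\bbS^{n+1}$ is \emph{$L$-monotone} if
\[v(y)\leq v(x)\qquad\text{whenever}\qquad a(x)-a(y)\geq L|x-y|.\]
\end{defn}

For $x\neq y$, the inequality on the right says that the great sphere bisecting $x$ and $y$ has distance at least $\arcsin L$ from the pole, and that $x$ lies on the side of the pole. So this is a reflection property.

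\begin{lemma}\label{lem:geo}
Let $v\geq0$ vanish outside $B_R$.
\begin{enumerate}[(i)]
\item $v$ is $\sin R$-monotone.
\item If $v$ is $\sin\theta$-monotone, $0<\theta<\pi/2$, then $v(y)\leq v(x)$ whenever $r(y)\geq r(x)+2\theta$.
\item If $x,y$ lie on one ray from $e$ and $\theta\leq r(x)<r(y)\leq\pi/2$, then $a(x)-a(y)>\sin\theta\,|x-y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r(x)<r(y)\leq\pi/2$ put $s_\pm=\sin\frac{r(y)\pm r(x)}{2}$. Then
\[a(x)-a(y)=2s_+s_-,\qquad 2s_-\leq|x-y|\leq2s_+,\]
and $|x-y|=2s_-$ on a ray. This gives (ii) and (iii). If $r(x)<r(y)<R$, it gives $a(x)-a(y)<\sin R\,|x-y|$, and (i) follows.
\end{proof}

The following estimate depends on neither $F$ nor $m$.

\begin{prop}\label{prop:mono}
Let $v\geq0$ be a continuous solution of \eqref{LS} which vanishes outside $B_{R_0}$, $R_0<\pi/2$, for all $t\geq t_0$. If $v(\cdot,t_0)$ is $L_0$-monotone, then $v(\cdot,t)$ is $L(t)$-monotone for $t\geq t_0$, where
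\[L(t)=L_0\,e^{-(t-t_0)\cos R_0}.\]
\end{prop}

\begin{proof}
Put $Z(x,y,t)=L(t)|x-y|-a(x)+a(y)$. If the claim fails, there are $t_1>t_0$ and $\delta>0$ such that $v(y,t)-v(x,t)-\delta/(t_1-t)$ has a positive supremum on $\{Z\leq0,\ t_0\leq t<t_1\}$. Let $(x,y,t)$ maximise $v(y,t)-v(x,t)-\Psi$, where
\[\Psi=\frac{Z_+^3}{\eps}+\frac{\delta}{t_1-t}.\]
Below, $C$ and the $O$-terms may depend on $m$ and $v$, but not on $\eps$.

As $\eps\to0$ we have $Z_+^3/\eps\to0$ at the maximum points \cite[Proposition~3.7]{CIL}. Hence $t>t_0$ for small $\eps$, by the $L_0$-monotonicity at $t_0$. Since $v(y,t)-v(x,t)$ is bounded below by a positive constant, uniform continuity gives $d:=|x-y|\geq1/C$. Also $v(y,t)>0$, so that $a(y)\geq\cos R_0$. The first part of Lemma~\ref{lem:two} excludes $Z\leq0$. With $\lambda=3Z^2/\eps$ we thus have
\[Z>0,\qquad Z\to0,\qquad\lambda Z\to0.\]

We first compute the gradients. Let $\omega=(y-x)/d$ and $b=e+L\omega$. Then
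\[p=\lambda(b-\ip{b}{y}y),\qquad\tilde p=\lambda(b-\ip{b}{x}x),\]
and, since $\omega\perp x+y$,
\begin{equation}\label{b}
\ip{b}{y-x}=Z,\qquad\ip{b}{x+y}=a(x)+a(y).
\end{equation}
If $Z$ were zero, we would have $b\perp\omega$, $|b|^2=1-L^2$ and $\ip{b}{x}=\ip{b}{y}=\ip{b}{\frac{x+y}2}$. Both tangential parts of $b$ would then have squared length at least $(1-L^2)d^2/4$. By continuity, $|p|,|\tilde p|\geq\lambda/C$ for small $\eps$.

Let $\sigma$ be the reflection of $\bbR^{n+2}$ in $\omega^\perp$. It maps $y$ to $x$ and $b$ to $b-2(Z/d)\omega$. Hence $|\sigma p-\tilde p|\leq C\lambda Z$. Consequently $\vartheta=1+O(Z)$, and there is an isometry $I\colon p^\perp\to\tilde p^\perp$ with $|I\eta-\sigma\eta|\leq CZ|\eta|$.

Next let $\eta\in p^\perp$ be a unit vector and $\xi=\vartheta I\eta$. The first derivative of $Z$ in the direction $(\xi,\eta)$ vanishes. So the Hessian of $\Psi$ in this direction is $\lambda$ times that of $Z$, namely
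\[\lambda\Big(\frac Ld\,|\pi(\eta-\xi)|^2-\ip{b}{y}+\vartheta^2\ip{b}{x}\Big),\]
where $\pi$ is the projection onto $\omega^\perp$. Since $\pi(\eta-\sigma\eta)=0$, this is at most $C\lambda Z$ by \eqref{b}. We may therefore take $\Lambda=C\lambda Z$ in Lemma~\ref{lem:two}. Since $a(y)\leq a(x)+Z$, the second term on the right of \eqref{two} is also at most $C\lambda Z$. For the third, put $\bar a=\frac12(a(x)+a(y))$. Then \eqref{b} gives
\[\ip{e}{\tilde p-p}=\lambda\big(\ip{b}{y}a(y)-\ip{b}{x}a(x)\big)=\lambda\bar a\,(2Z-Ld).\]
Finally, $\del_t\Psi=\delta/(t_1-t)^2-\lambda Ld\cos R_0$ and $\bar a\geq\cos R_0-Z/2$. Hence \eqref{two} yields
\[\frac{\delta}{(t_1-t_0)^2}\leq C\lambda Z+\lambda Ld\,(\cos R_0-\bar a)\leq C\lambda Z\to0,\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Lemma~\ref{lem:geo}(i) and Proposition~\ref{prop:mono}, each $v_m(\cdot,t)$ is $L$-monotone with $L=\sin R\,e^{-t\cos R}$. So is the indicator function of $\Omega_t$. Suppose that $x,y\in\del\Omega_t$ satisfy $a(x)-a(y)>L|x-y|$. The inequality persists when $y$ is replaced by a nearby point of $\Omega_t$. Then $x\in\Omega_t$, which is impossible because $\Omega_t$ is open.
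\end{proof}

\section{Starshapedness, smoothness and convergence}

We first show that the level sets of $v_m$ become graphs which are nearly round relative to their size.

\begin{lemma}\label{lem:graph}
Let $0<\eps<1/8$. For each $m$ there are a time $J\leq\log(1/\rho_0)+C(\eps,R)$, a radius $R_J\in[\rho_0,R]$ and arbitrarily small levels $s>0$ with the following property. There is a continuous function $\rho$ on $\bbS^n\times[J,\infty)$ with $(1-6\eps)R_J\leq\rho\leq R_J$ such that, for $t\geq J$,
\[\{v_m>s\}=\{r<\rho\},\qquad\{v_m\geq s\}=\{r\leq\rho\}.\]
\end{lemma}

\begin{proof}
For integers $j\geq0$ let $R_j\in[\rho_0,R]$ be the supremum of $r$ on $\{v_m(\cdot,j)>0\}$. By Lemma~\ref{lem:avoid}, $v_m$ vanishes outside $B_{R_j}$ for $t\geq j$. Define $L_0=\sin R$ and $L_{j+1}=L_je^{-\cos R_j}$. By Proposition~\ref{prop:mono}, $v_m(\cdot,t)$ is $L_j$-monotone for $t\geq j$.

Let $J$ be the first index with $L_J\leq\eps R_J$. For $j<J$ we have $R_j<L_j/\eps\leq\eps^{-1}e^{-j\cos R}$, and so
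\[\sum_{j<J}(1-\cos R_j)\leq C(\eps,R).\]
If $J\geq1$, this gives $\eps\rho_0<L_{J-1}\leq C(\eps,R)e^{-J}$. The bound on $J$ follows.

Put $\theta=\arcsin L_J\leq2\eps R_J$. By Lemma~\ref{lem:geo}(ii), $v_m(\cdot,J)>0$ on $B_{(1-4\eps)R_J}$. For all small $s>0$ we therefore have $v_m>s$ on $B_{(1-6\eps)R_J}$ at time $J$, and by Lemma~\ref{lem:avoid} at all later times. Note that $(1-6\eps)R_J>\theta$. By Lemma~\ref{lem:geo}(iii), $v_m$ is nonincreasing along rays for $r\geq\theta$.

For all but countably many $s$, the set $\{v_m=s\}$ has no interior point in space-time. Fix such a small $s$, and suppose that at some time $t_1\geq J$ the value $s$ is taken at two points of one ray. Let $x_0$ be their midpoint. The inequality in Lemma~\ref{lem:geo}(iii) is strict, so $L_J$-monotonicity gives $v_m(\cdot,t_1)=s$ in a neighbourhood of $x_0$. Since $|\cH_m|\leq(m+1)|p|$, the functions
\[s\pm K\big(1-\ip{x}{x_0}+(m+1)(t-t_1)-\delta\big)_+^3\]
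are a supersolution and a subsolution, respectively. For $\delta$ small and $K$ large they enclose $v_m$ at time $t_1$. Thus $v_m=s$ on an open subset of space-time, a contradiction.

Hence $v_m$ takes the value $s$ exactly once on each ray, at a radius $\rho$. The function $\rho$ is bounded and has a closed graph, so it is continuous.
\end{proof}

We use the following special case of \cite[Theorem~1.1]{Wang}. Let $Q_\tau=\{|x|<\tau\}\times(-\tau^2,0]\subset\bbR^n\times\bbR$.

\begin{thm}[Wang]\label{thm:Wang}
Let $\mathcal F(P,p,z,x)$ be continuous and nondecreasing in $P$, with $\mathcal F(0,0,0,x)=0$. Suppose that on $\{|P|,|p|,|z|\leq2\delta\}$ it has $C^2$-norm at most $K$ and satisfies $\del\mathcal F/\del P\geq K^{-1}\mathrm{id}$. Then there are $\mu,C>0$, depending only on $n,\delta,K$, with the following property. Every continuous viscosity solution of $\del_t\psi=\mathcal F(D^2\psi,D\psi,\psi,x)$ in $Q_1$ with $|\psi|\leq\mu$ satisfies
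\[\|\psi\|_{C^2(Q_{1/2})}\leq\delta,\qquad\|\psi\|_{C^{2,1/2}(Q_{1/2})}\leq C\]
in the parabolic norms.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
For a radial graph put $w=\log\tan(\rho/2)$, so that $a=-\tanh w$ and $\phi=1/\cosh w$. Let $\hat g$ be the round metric of $\bbS^n$ and $\gamma=(1+|Dw|^2)^{1/2}$. Let $D^2_*w$ be the Hessian of $w$ with one index raised by $\hat g+Dw\otimes Dw$. The Weingarten map and the support function are
\[\mathcal W=\frac{a\,\mathrm{id}-D_*^2w}{\phi\gamma},\qquad u=\frac{\phi}{\gamma},\]
and motion with velocity $aG_m-u$ becomes the degenerate parabolic equation
\begin{equation}\label{graphm}
\del_tw=\frac{a_+\gamma}{\phi}\,G_m(\mathcal W)-1.
\end{equation}

The function $w$ obtained from Lemma~\ref{lem:graph} is a viscosity solution of \eqref{graphm}. Indeed, suppose a smooth $\varphi$ touches $w$ from above. Then the indicator function of $\{v_m\geq s\}$ minus $\varphi-\log\tan(r/2)$ has a local maximum at the corresponding point. The resulting inequality is the subsolution inequality for \eqref{graphm}. For touching from below use $\{v_m>s\}$.

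Let $w_0=\log\tan(R_J/2)$. Since $dw=d\rho/\sin\rho$, we have $|w-w_0|\leq C\eps$ with an absolute constant $C$. There is a neighbourhood of the $2$-jet of the constant $w_0$, of size depending only on $n$ and $R$, on which $a\geq\frac34\cos R$ and $\mathcal W\geq\frac12\cos R\geq m^{-1/2}$. By Lemma~\ref{lem:G} and homogeneity, \eqref{graphm} reads there
\begin{equation}\label{graph}
\del_tw=\frac{1+|Dw|^2}{F(\mathrm{id}-a^{-1}D_*^2w)}-1.
\end{equation}
Constants solve this equation. Near their jets it is smooth and uniformly parabolic, with bounds that depend on $n,F,R$, but not on $m$ or $w_0$.

We may therefore apply Theorem~\ref{thm:Wang} to $w-w_0$ in a finite atlas of $\bbS^n$, choosing first $\delta$ and then $\eps$ small in terms of $n,F,R$. For $t\geq J+1$ we obtain $|Dw|+|D^2w|\leq C(n)\delta$ and a uniform $C^{2,1/2}$-bound, and $w$ solves \eqref{graph}. Schauder theory bounds all derivatives for $t\geq J+2$, independently of $m$ and $s$. Choose the constant in \eqref{T} so that $T\geq J+3$ for all $m$.

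Now take levels $s_m\downarrow0$ as in Lemma~\ref{lem:graph}. The sets $\{v_m>s_m\}$ increase to $\cU$. For $t\geq T$ their graph functions converge, by monotonicity and the uniform estimates, to a smooth solution $w$ of \eqref{graph} which describes $\del\Omega_t$. Since $\phi\leq\sin R<1$, for small $\delta$ we have
\[a\mathcal W+u\,\mathrm{id}=\frac{\mathrm{id}-aD^2_*w}{\phi\gamma}>\mathrm{id}.\]
This is horo-convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
For $t\geq T$ the maximum of $w$ does not increase and the minimum does not decrease. By (ii), their difference decays exponentially. So $w$ converges exponentially to a constant $w_\infty=\log\tan(r_\infty/2)$, and $r_\infty\in[\rho_0,R]$ by the spherical barriers. By interpolation, $\psi=w-w_\infty$ is $O(e^{-\beta t})$ in every $C^l$, with one $\beta>0$. Since $\del_iF(\one)=1/n$, expansion of \eqref{graph} gives
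\[\del_t\psi=\frac{1}{n\cos r_\infty}\Delta\psi+N,\qquad\|N\|_{C^l}\leq C_l\|\psi\|_{C^{l+2}}^2.\]
The mean value of $\psi$ tends to zero and has derivative $O(e^{-2\beta t})$, so it is itself $O(e^{-2\beta t})$. On functions of mean zero the linear part has spectral gap $\beta_*=1/\cos r_\infty$. If $2\beta\neq\beta_*$, which we arrange by decreasing $\beta$ slightly, Duhamel's formula in the Sobolev spaces of $\bbS^n$ improves the rate to $\min(2\beta,\beta_*)$. Finitely many such steps give $\beta_*$.
\end{proof}

\begin{proof}[Optimality in Theorem~\ref{thm:main}]
By \eqref{sphere}, an off-centre sphere converges exactly at the rate in (iv). Next let $\Omega_0$ consist of two balls of radius $\rho_0<R/2$, centred at distance $R/2$ from $e$ on opposite rays. They form a classical solution until they touch at the pole, which happens at
\[t_*=\cos\rho_0\,\log\frac{\tan(R/4)}{\tan(\rho_0/2)}=\log(1/\rho_0)+O(1)\qquad(\rho_0\to0).\]
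The set $\Omega_{t_*}$ contains the two tangent open balls by Lemma~\ref{lem:avoid}. It contains nothing else, because $\cU$ is open and is known for $t<t_*$. So $\del\Omega_{t_*}$ is singular.
\end{proof}

\section{Estimates for convex flows}

\subsection*{Evolution equations}
Let $F$ and $M_0$ be as in Theorem~\ref{thm:classical}. Let $[0,T^*)$ be the maximal interval on which a smooth strictly convex solution exists \cite[Section~2.5]{Gerhardt}. The hypersurfaces are embedded \cite{dCW} and lie in $\bar B_R$, so that $a\geq\cos R$. By Corollary~\ref{cor:main} it suffices to prove $T^*=\infty$.

Indices after a semicolon denote covariant derivatives on $M_t$, and $F^{kl}$, $F^{kl,rs}$ are the derivatives of $F$ with respect to $h$. We put
\[\cA=F^{kl}h_{kr}h^r_l,\qquad\cT=F^k_k,\qquad\cL=\del_t-\frac{a}{F^2}F^{kl}\nabla_k\nabla_l+\ip{\nabla a}{\nabla\,\cdot\,}.\]
In a principal frame,
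\[u_{;k}=-\ka_ka_{;k},\qquad|\nabla a|^2=\phi^2-u^2,\qquad F\ka_1\leq\cA\leq F\ka_n.\]
The following equations are \cite[Lemma~2.4]{PS}. Their derivation uses no concavity.
\begin{align}
\cL a&=1-a^2-\frac{2au}{F}+\frac{a^2}{F^2}\cT,\label{ev-a}\\
\cL u&=\frac{au}{F^2}(\cA-F^2)+\frac{1-a^2-u^2}{F},\label{ev-u}\\
\cL h^i_j&=\frac{F_{;j}\,a_{;}{}^{i}+F_{;}{}^{i}\,a_{;j}}{F^2}-\frac{2a}{F^3}F_{;}{}^{i}F_{;j}+\frac{a}{F^2}F^{kl,rs}h_{kl;}{}^{i}h_{rs;j}\label{ev-h}\\
&\quad+\Big(\frac{a}{F^2}(\cA-\cT)+a-\frac uF\Big)h^i_j-\frac{2a}{F}h^i_kh^k_j+\Big(\frac aF+u\Big)\delta^i_j.\notag
\end{align}
Contracting \eqref{ev-h} with the first derivative of $F$, and then putting $\Theta=a/F$, we obtain
\begin{align}
\cL F&=\frac{2}{F^2}F^{ij}F_{;i}a_{;j}-\frac{2a}{F^3}F^{ij}F_{;i}F_{;j}-\frac aF(\cA-F^2)+u(\cT-1),\label{ev-F}\\
\cL\Theta&=\frac{a}{F^2}\big((\cA+\cT)\Theta-u\cT\big)+\frac{1-2a^2-u\Theta}{F}.\label{ev-Theta}
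\end{align}

\subsection*{Preservation of convexity}

\begin{prop}\label{prop:pres}
Let $F$ be inverse concave and let \eqref{cond} hold. Then for each $t_1\in(0,T^*)$ there is $\ka_0>0$ such that $\ka_1\geq\ka_0$ on $[t_1,T^*)$.
\end{prop}

\begin{proof}
The function $q(t)=\min_{M_t}(a\ka_1+u)$ is locally Lipschitz, and $S=ah+(u-q)g\geq0$. We work at a time at which $q$ is differentiable, at a point where the minimum is attained, and in a principal frame. Let $D$ be the multiplicity of $\ka_1$. Then $\del_tS^1_1=0$. By \cite[Lemma~5]{BCD}, in the form of \cite[Lemma~3.2]{PS}, we have $S_{ij;k}=0$ for $i,j\leq D$, and
\[S_{11;kk}\geq2\sum_{l>D}\frac{(S_{1l;k})^2}{a(\ka_l-\ka_1)}=2a\sum_{l>D}\frac{(h_{1l;k})^2}{\ka_l-\ka_1}.\]
The vanishing of the first derivatives gives
\begin{equation}\label{first}
ah_{11;k}=(\ka_k-\ka_1)a_{;k},\qquad h_{1l;k}=0\quad\text{for }1<l\leq D.
\end{equation}
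We combine \eqref{ev-a}--\eqref{ev-h} and use $u^2+3au\ka_1+2a^2\ka_1^2=q(q+a\ka_1)$. The result is
\begin{equation}\label{q1}
q'\geq\ka_1+\frac{1-q^2}{F}+\frac{aq}{F^2}(\cA-F\ka_1)+\frac{2a}{F^2}F_{;1}a_{;1}+\frac{a^2}{F^2}\mathcal G,
\end{equation}
where
\[\mathcal G=F^{kl,rs}h_{kl;1}h_{rs;1}-\frac2F(F_{;1})^2-\frac2a\sum_kF^{kk}a_{;k}h_{11;k}+2\sum_k\sum_{l>D}\frac{F^{kk}(h_{1l;k})^2}{\ka_l-\ka_1}.\]

By \eqref{first} and the Codazzi equations, the only entries of $\nabla_1h$ that can be nonzero are $h_{1k;1}=h_{11;k}$ with $k>D$, and those of the block $B=(h_{kl;1})_{k,l>D}$. The formula for the second derivative of a symmetric function \cite[Lemma~2.1.14]{Gerhardt} shows that these two groups of entries do not interact in $\mathcal G$. It also shows that the coefficient of $(h_{11;k})^2$ is
\[2\,\frac{(F^{kk}-F^{11})-F^{kk}+F^{11}}{\ka_k-\ka_1}=0.\]
Concavity of $F_*$, differentiated twice, gives
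\[F^{kl,rs}B_{kl}B_{rs}+2\sum_{k,l>D}\frac{F^{kk}}{\ka_l}B_{kl}^2\geq\frac2F(F^{kl}B_{kl})^2=\frac2F(F_{;1})^2.\]
If $D<n$, this and the Cauchy--Schwarz inequality yield
\[\mathcal G\geq2\ka_1\sum_{k>D}\frac{F^{kk}B_{kk}^2}{\ka_k(\ka_k-\ka_1)}\geq\frac{2\ka_1(F_{;1})^2}{\cA-F\ka_1}.\]
We complete the square in $F_{;1}$ in \eqref{q1} and use
\[2aq\ka_1-(a_{;1})^2\geq2q(q-u)-\phi^2+u^2=(q-u)^2+q^2-\phi^2\]
to arrive at
\begin{equation}\label{q2}
q'\geq\ka_1+\frac{1-q^2}{F}+\frac{\cA-F\ka_1}{2\ka_1F^2}\,(q^2-\sin^2R).
\end{equation}
If $D=n$, then $\nabla_1h=0$ and $\cA=F\ka_1$, so \eqref{q2} holds as well.

On every compact subinterval of $[0,T^*)$ there is thus an $\eta>0$ such that $q'>0$ almost everywhere on $\{\sin R-\eta\leq q\leq1\}$. Since $q(0)\geq\sin R$, it follows that $q(t_1)>\sin R$, and that $q\geq\min(q(t_1),1)$ on $[t_1,T^*)$. As $u\leq\sin R$, we may take $\ka_0=\min(q(t_1),1)-\sin R$.
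\end{proof}

\subsection*{Long-time existence}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Suppose that $T^*<\infty$. We claim that the principal curvatures stay in a compact subset of $\Gamma_+$.

Let $F$ be concave. At a spatial maximum of $\ka_n$ we may compute with $h^n_n$. Then \eqref{ev-h}, Young's inequality and $\cA\leq F\ka_n$ give
\[\del_t\ka_n\leq\frac1F\Big(-a\ka_n^2+\ka_n+1+\frac1{2a}\Big)+\ka_n+1.\]
The bracket is negative for large $\ka_n$, so $\ka_n\leq Ce^t$. Together with Proposition~\ref{prop:pres}, this proves the claim in case (a) for concave $F$.

In the remaining part of case (a) we have $\cT\leq F/\ka_1\leq CF$ by Proposition~\ref{prop:pres}. At a spatial maximum of $F$, \eqref{ev-F} gives $\del_tF\leq CF+1$. So $F$ is bounded. Since $F\geq\ka_0F(1,\dots,1,\ka_n/\ka_0)$, the growth assumption bounds $\ka_n$.

In case (b) we have $\cA\leq F\ka_n\leq CF$, and $\cT\geq1$ by concavity. Put $\delta=\frac12\cos R$. At a spatial maximum of $\Theta/(a-\delta)$, \eqref{ev-a} and \eqref{ev-Theta} give
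\[\del_t\log\frac{\Theta}{a-\delta}\leq\frac{\cL\Theta}{\Theta}-\frac{\cL a}{a-\delta}\leq\frac{a}{F^2}\Big(\cA-\frac{\delta}{a-\delta}\cT\Big)+C\Big(\frac{\cT}{F}+1\Big).\]
The right-hand side is negative for small $F$. Hence $F$ has a positive lower bound, and the claim follows because $F$ vanishes on $\del\Gamma_+$.

Near $T^*$ the hypersurfaces are therefore local graphs with uniform $C^2$-bounds, which solve a uniformly parabolic equation. If $F$ is concave, the equation is convex in the second derivatives. If $F$ is inverse concave, we pass to the polar hypersurfaces, given by $x^*=\nu$ and $\nu^*=x$. They have principal curvatures $\ka_i^*=1/\ka_i$ and normal velocity
\[-\ip{\nu^*}{e}F_*(\ka^*)-\ip{x^*}{e},\]
so their graph equation is concave in the second derivatives. In both cases Krylov's estimates \cite{Krylov} and Schauder theory bound all derivatives. The solution then extends beyond $T^*$, a contradiction.
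\end{proof}

\subsection*{Loss of convexity}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Since $\Gamma\neq\Gamma_+$ and $\Gamma+\bar\Gamma_+\subset\Gamma$, the cone $\Gamma$ contains every nonnegative vector with at most one zero entry. Put $F_0=F(0,1,\dots,1)\in(0,1)$.

Choose $0<\rho<R'<R$ with $\sin\rho>c$. Let $K$ be the convex hull of $\bar B_\rho$ and a point $z$ with $r(z)=R'$. Near $z$, the boundary of $K$ is a cone whose half-angle $\alpha$ satisfies $\sin\alpha=\sin\rho/\sin R'$. At distance $s$ from $z$ along a ruling we have
\[u=\sin\rho,\qquad a=\cos R'\cos s+\sin R'\cos\alpha\sin s,\qquad\ka=\frac{\cot\alpha}{\sin s}\,(0,1,\dots,1).\]
The speed in \eqref{flow} is therefore $V=F_0^{-1}\tan\alpha\;a\sin s-\sin\rho$. In general $\del_th^i_j=-V_{;j}{}^{i}-V(h^i_kh^k_j+\delta^i_j)$. So the initial rate of change of the vanishing principal curvature is
\[-V''-V=-\frac{\tan\alpha}{F_0}\,(2a'\cos s-a\sin s)+\sin\rho,\]
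where primes denote derivatives in $s$. As $s\to0$ this tends to $(1-2/F_0)\sin\rho<0$. Fix a point of the cone at which it is negative.

The gnomonic projection from $e$ preserves convexity and the rank of $h$. In this chart, round off the profile curve of $K$, keeping it unchanged near the chosen point and giving it positive curvature on the axis. We obtain a smooth convex hypersurface of revolution $\hat M\subset B_R$ with at most one vanishing principal curvature at each point. We can arrange that it encloses $\bar B_{\rho'}$ in its interior for some $\rho'$ with $\sin\rho'>c$. Its principal curvatures lie in $\Gamma$, so a classical solution starts from $\hat M$. This solution has a negative principal curvature at all small positive times.

Adding a small multiple of the Euclidean norm to the gauge function of $\hat M$ in the chart gives a strictly convex hypersurface $M_0$, arbitrarily close to $\hat M$ in $C^\infty$. By continuous dependence on the initial data, the flow from $M_0$ also loses convexity. Finally, $M_0$ is convex and encloses $B_{\rho'}$. Hence $u\geq\sin\rho'>c$ on $M_0$, and $\phi'h\geq0\geq(c-u)g$.
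\end{proof}

\begin{thebibliography}{99}
\bibitem{Andrews} B.~Andrews, \emph{Moduli of continuity, isoperimetric profiles, and multi-point estimates in geometric heat equations}, Surveys in Differential Geometry 19, International Press, 2015.
\bibitem{BN} G.~Bellettini and M.~Novaga, \emph{Minimal barriers for geometric evolutions}, J. Differential Equations \textbf{139} (1997), 76--103.
\bibitem{BEM} T.~Bourni, J.~M.~Espinar and A.~Mishra, \emph{Aleksandrov reflection for geometric flows in hyperbolic spaces}, arXiv:2602.12186.
\bibitem{BCD} S.~Brendle, K.~Choi and P.~Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219} (2017), 1--16.
\bibitem{BGL} S.~Brendle, P.~Guan and J.~Li, \emph{An inverse curvature type hypersurface flow in space forms}, preprint.
\bibitem{dCW} M.~do Carmo and F.~Warner, \emph{Rigidity and convexity of hypersurfaces in spheres}, J. Differential Geom. \textbf{4} (1970), 133--144.
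\bibitem{CGG} Y.-G.~Chen, Y.~Giga and S.~Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. \textbf{33} (1991), 749--786.
\bibitem{CG} B.~Chow and R.~Gulliver, \emph{Aleksandrov reflection and geometric evolution of hypersurfaces}, Comm. Anal. Geom. \textbf{9} (2001), 261--280.
\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.
\bibitem{ES} L.~C.~Evans and J.~Spruck, \emph{Motion of level sets by mean curvature I}, J. Differential Geom. \textbf{33} (1991), 635--681.
\bibitem{Hyp} \emph{Eventual smoothness of weak inverse mean curvature flow in hyperbolic space}, preprint, arXiv:2612.42072.
\bibitem{Gerhardt} C.~Gerhardt, \emph{Curvature problems}, International Press, 2006.
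\bibitem{Giga} Y.~Giga, \emph{Surface evolution equations: a level set approach}, Birkh\"auser, 2006.
\bibitem{GL} P.~Guan and J.~Li, \emph{Isoperimetric type inequalities and hypersurface flows}, J. Math. Study \textbf{54} (2021), 56--80.
\bibitem{HI} G.~Huisken and T.~Ilmanen, \emph{Higher regularity of the inverse mean curvature flow}, J. Differential Geom. \textbf{80} (2008), 433--451.
\bibitem{Krylov} N.~V.~Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, 1987.
\bibitem{Li} J.~Li, \emph{Duality of hypersurfaces in space forms via Euclidean polarity}, arXiv:2612.45158.
\bibitem{LWZ} T.~Luo, Y.~Wei and R.~Zhou, \emph{Alexandrov--Fenchel inequalities for convex domains in the sphere}, arXiv:2609.13829.
\bibitem{PS} S.~Pan and J.~Scheuer, \emph{The quermassintegral inequalities for horo-convex domains in the sphere}, arXiv:2512.12565.
\bibitem{Savin} O.~Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.
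\bibitem{Tso} K.~Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.
\bibitem{Wang} Y.~Wang, \emph{Small perturbation solutions for parabolic equations}, Indiana Univ. Math. J. \textbf{62} (2013), 671--697; arXiv:1111.5888.
\end{thebibliography}

\end{document}
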